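\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\Syp}{\mathrm{Sp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\title[A short proof of the smooth multi-trace expansion]{A Short Proof of the Large $N$ Expansion for Smooth Multi-Trace Statistics of Classical Ensembles}
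\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the large $N$ expansion of $\E[\tr h_1(X_1^N)\cdots\tr h_r(X_r^N)]$ due to Collins and Nagatsu. Here the $h_i$ are smooth functions, and the $X_i^N$ are self-adjoint polynomials in independent Gaussian or Haar-distributed matrices of any of the three symmetry classes. One elementary inequality, combined with Cauchy's estimate, replaces both the interpolation theorem from $1/N$ samples and the rational Bernstein inequality used in earlier work. Nothing is lost in the number of derivatives or in the dependence on the order of the expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the classical random matrix ensembles, the expectation of a product of traces of words is a rational function of the dimension $N$. It is computed by the Wick formula or by the Weingarten calculus, and its series in $1/N$ is known as the topological expansion. These formulas do not apply to smooth functions of the matrices, and it is an analytic problem to show that the expansion survives.

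Early results on this problem are due to Schultz \cite{Sch05} and to Haagerup and Thorbj{\o}rnsen \cite{HT12}. Parraud \cite{Par23a,Par23b} obtained expansions to all orders for polynomials in GUE and Haar unitary matrices by interpolating with free operators. Jekel, Nikitopoulos and Parraud \cite{JNP26} recently extended the GUE expansion to smooth completions of the trace polynomials. A second route is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}, which Chen, Garza-Vargas and van Handel \cite{CGV} refined and applied to single traces in all six classical ensembles. Building on \cite{CGV}, Collins and Nagatsu \cite{CN26} obtained the expansion of
\[
\E\big[\tr h_1(X_1^N)\cdots\tr h_r(X_r^N)\big]
\]
with explicit error bounds, and applied it to cumulants, central limit theorems and matrix integrals.

The hard part of that proof is imported from \cite{CGV}. A polynomial of degree $p$ that is bounded at the points $1/N$ is first shown to be bounded on an interval of length of order $1/p$ \cite[Proposition 3.1]{CGV}. This uses a deep theorem of Rakhmanov \cite{Rak07} at many scales. The derivatives of the polynomial are then estimated on that interval. Haar matrices require a further Bernstein inequality for rational functions \cite[Lemma 7.5]{CGV}.

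In this paper we show that the bound on an interval is not needed. We use instead the following fact about polynomials $A$ of degree at most $n$:
\begin{equation}\label{eq:key}
|A(w)|\le |w|^n\ \text{ for all } w\in2\Z
\quad\Longrightarrow\quad
|A(z)|\le 2(|z|+2n)^n\ \text{ for all } z\in\CC .
\end{equation}
It follows in a few lines from Bernstein's inequality for trigonometric polynomials. It controls the expected traces at \emph{complex} values of the dimension, and Cauchy's estimate then gives the expansion. The resulting proof of the main theorems of \cite{CN26} (Theorems 3.5, 3.7, 4.4 and 4.6 there) has the following features.
\begin{enumerate}
\item It uses no estimate from \cite{Rak07,CGTV,CGV,CN26}. Apart from textbook facts, we quote only exact formulas for moments of words: the Wick and Weingarten formulas and their symmetries under a change of sign of $N$. The earlier proof uses these too.
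\item Polynomials in $1/N$ and rational functions are handled by the same statement, so one argument covers all six ensembles.
\item Smooth functions are reached by summing one absolutely convergent series. There is no density argument and no splitting of the series according to degree.
\end{enumerate}

The general plan remains that of \cite{CGTV,CGV}, in the multilinear form of \cite{CN26}. From these papers we take the use of rationality with an a priori bound, the use of dual ensembles at negative $N$, the truncation of Gaussian matrices, and the summation over Chebyshev polynomials. Bounding a trigonometric polynomial by its values on a fine net is a classical device going back to Bernstein, and its algebraic analogue appears in \cite{CGTV}. Our contribution is the weighted form \eqref{eq:key} and the observation that it suffices.

One point in the statements of \cite{CN26} needs care. The proofs there reduce to test functions whose constant Chebyshev coefficient vanishes, and for $r\ge2$ the printed bounds can fail without this normalization. Our bounds imply the printed ones under the normalization, and they hold for all test functions. See Remarks \ref{rem:gauss} and \ref{rem:haar}.

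\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and proves \eqref{eq:key}, together with its consequence for rational functions. Section \ref{sec:gauss} treats the GUE, GOE and GSE. Section \ref{sec:haar} treats the groups $\Un(N)$, $\Ort(N)$ and $\Syp(N)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and random matrix models}

We write $\N=\{1,2,\dots\}$, $\tr$ for the trace normalized by $\tr 1=1$, and $\|\cdot\|_\infty$ for the supremum norm on $\R$. We use the convention $0^0=1$. The letter $C$ denotes a numerical constant, independent of all parameters, whose value may change between occurrences.

The GOE and the GUE have densities proportional to $\exp(-\frac N4\Tr H^2)$ and $\exp(-\frac N2\Tr H^2)$ on the real symmetric and the complex Hermitian $N\times N$ matrices. We regard $N\times N$ quaternion matrices as $2N\times2N$ complex matrices. The GSE then has density proportional to $\exp(-\frac N2\Tr H^2)$ on the quaternion Hermitian matrices, and $\Syp(N)\subset\Un(2N)$. The compact groups carry their Haar probability measures.

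We arrange the six ensembles in four families, each indexed by a \emph{signed dimension}
\[
w\in\Lambda:=\N\cup(-2\N).
\]
The ensemble and the integer $N$ attached to $w$ are as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & $w>0$ & $w<0$\\ \hline
Gaussian families & GUE, $w=N$ & GUE, $w=-N$\\
 & GOE, $w=N$ & GSE, $w=-2N$\\ \hline
Haar families & $\Un(N)$, $w=N$ & $\Un(N)$, $w=-N$\\
 & $\Ort(N)$, $w=N$ & $\Syp(N)$, $w=-2N$
\end{tabular}
\end{center}
In every case $|w|/2\le N\le|w|$. Once a family is fixed, $\E_w$ denotes the expectation over $d$ independent matrices from the ensemble attached to $w$.

We fix self-adjoint non-commutative polynomials $P_1,\dots,P_r$ with complex coefficients in $d$ variables and, in the Haar case, their adjoints. We write $X_i^N$ for the value of $P_i$ at the random matrices, $q_i$ for the degree of $P_i$, and $q=q_1+\dots+q_r$. A constant $P_i$ only contributes a deterministic factor, so we assume $q_i\ge1$.

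\subsection{Chebyshev expansions}

Let $K_1,\dots,K_r>0$; these numbers are specified in Sections \ref{sec:gauss} and \ref{sec:haar}. Let $T_j$ be the Chebyshev polynomials, $T_j(\cos\theta)=\cos j\theta$. For $\bm j\in\Z_{\ge0}^r$ put
\[
Y_{\bm j}:=\prod_{i=1}^r\tr T_{j_i}(X_i^N/K_i),
\qquad
p(\bm j):=q_1j_1+\dots+q_rj_r .
\]
Given a tuple $\bm h=(h_1,\dots,h_r)$ of real $C^1$ functions, write
\[
f_i(\theta):=h_i(K_i\cos\theta)=\sum_{j\ge0}a_{i,j}\cos j\theta,
\qquad
a_{\bm j}:=\prod_{i=1}^r a_{i,j_i}.
\]
These Fourier series converge absolutely. Hence, whenever $\|X_i^N\|\le K_i$ for all $i$,
\begin{equation}\label{eq:series}
\prod_{i=1}^r\tr h_i(X_i^N)=\sum_{\bm j}a_{\bm j}Y_{\bm j}
\qquad\text{and}\qquad |Y_{\bm j}|\le1 .
\end{equation}
For $t\in\Z_{\ge0}$ and $h_i\in C^{t+1}(\R)$, we measure smoothness by
\[
\|\bm h\|_t:=\max_{\substack{\bm\alpha\in\Z_{\ge0}^r\\ \alpha_1+\dots+\alpha_r=t}}\ \prod_{i=1}^r\Big(\|f_i^{(\alpha_i+1)}\|_\infty+1_{\{\alpha_i=0\}}|a_{i,0}|\Big).
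\]
The bounds of \cite{CN26} use $F(\theta_1,\dots,\theta_r)=\prod_if_i'(\theta_i)$ and $\|F\|_{C^t}=\sum_{|\bm\alpha|\le t}\sup|\partial^{\bm\alpha}F|$. Call $\bm h$ \emph{centered} if $a_{i,0}=0$ for all $i$. Since $\sup|\partial^{\bm\alpha}F|=\prod_i\|f_i^{(\alpha_i+1)}\|_\infty$, we have
\begin{equation}\label{eq:compare}
\|\bm h\|_t\le\|F\|_{C^t}\qquad\text{if $\bm h$ is centered, or if $r=1$ and $t\ge1$.}
\end{equation}
The next estimate is the one used in \cite{CN26}, with the constant terms retained.

\begin{lemma}\label{lem:fourier}
If $h_1,\dots,h_r\in C^{t+1}(\R)$, then $\sum_{\bm j}|a_{\bm j}|\,p(\bm j)^t\le2^rq^t\|\bm h\|_t$.
\end{lemma}

\begin{proof}
For $0\le\alpha\le t$, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_{j\ge1}j^\alpha|a_{i,j}|\le\frac{\pi}{\sqrt6}\Big(\sum_{j\ge1}j^{2\alpha+2}a_{i,j}^2\Big)^{1/2}\le2\|f_i^{(\alpha+1)}\|_\infty .
\]
The index $j=0$ adds $1_{\{\alpha=0\}}|a_{i,0}|$. Thus $\sum_{\bm j}|a_{\bm j}|\prod_ij_i^{\alpha_i}\le2^r\|\bm h\|_t$ whenever $\sum_i\alpha_i=t$. Finally, $p(\bm j)^t$ is a combination of these monomials with nonnegative coefficients that sum to $q^t$.
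\end{proof}

\subsection{Rational functions bounded at the integers}

We now prove \eqref{eq:key}. Recall Bernstein's inequality \cite[Section 5.1]{BE95}: a trigonometric polynomial $\phi$ of degree at most $n$ satisfies $\|\phi'\|_\infty\le n\|\phi\|_\infty$.

\begin{lemma}[Weighted sampling]\label{lem:sampling}
Let $A$ be a polynomial of degree at most $n$, where $n\ge1$. If $|A(w)|\le|w|^n$ for all $w\in2\Z$, then $|A(z)|\le2(|z|+2n)^n$ for all $z\in\CC$.
\end{lemma}

\begin{proof}
Put $M=2n$. The function $\phi(\theta)=M^{-n}\cos^n\theta\;A(M\tan\theta)$ is a trigonometric polynomial of degree at most $n$. Its modulus has period $\pi$, and
\[
|\phi(\theta)|=\frac{|A(x)|}{|x\pm\ii M|^n}\qquad\text{for }\theta=\arctan(x/M),\ x\in\R .
\]
Every real $x$ is within distance $1$ of an even integer. So every $\theta\in(-\frac\pi2,\frac\pi2)$ is within distance $1/M$ of a point where $|\phi|\le1$. Therefore
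\[
\|\phi\|_\infty\le1+\|\phi'\|_\infty/M\le1+\tfrac12\|\phi\|_\infty,
\]
that is, $\|\phi\|_\infty\le2$. The function $A(z)/(z+\ii M)^n$ is holomorphic on the closed upper half-plane, including at infinity, and is bounded by $2$ on $\R$. By the maximum principle it is bounded by $2$ on that half-plane. In the lower half-plane, use $A(z)/(z-\ii M)^n$.
\end{proof}

In the next proposition, $E_w$ will be the expectation of $Y_{\bm j}$, truncated in the Gaussian case, and $R$ will come from the Wick or Weingarten formula.

\begin{proposition}[Expansion from integer samples]\label{prop:expansion}
Let $p\in\N$, and let $Q$ be an even monic polynomial of degree $D\ge2p$ with all its zeros in $[-p,p]$. Let $R$ be a real rational function such that $QR$ is a polynomial. Suppose that numbers $E_w\in[-1,1]$ and $\varepsilon_w\in[0,1]$, $w\in\Lambda$, satisfy
\[
|E_w-R(w)|\le\varepsilon_w\qquad\text{whenever }|w|>2p .
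\]
Then $R(z)=\sum_{k\ge0}c_kz^{-k}$ for $|z|>p$, with $|c_k|\le C^{k+1}D^{2k}$. Moreover, for all $m\in\N$ and $w\in\Lambda$,
\begin{equation}\label{eq:expansion}
\Big|E_w-\sum_{k=0}^{m-1}\frac{c_k}{w^k}\Big|\le\varepsilon_w+\frac{C^m}{|w|^m}\Big(p+\frac{D^2}m\Big)^m .
\end{equation}
\end{proposition}

\begin{proof}
We have $|R(w)|\le2$ for even $w$ with $|w|>2p$. In particular $R$ is finite at infinity, so it has a series of the stated form. We dispose of the remaining even integers by placing zeros there. Put
\[
\tilde Q(z):=Q(z)\prod_{j=-p}^p(z-2j),\qquad n:=\deg\tilde Q=D+2p+1\le3D .
\]
Then $A=\frac12\tilde QR$ is a polynomial of degree at most $n$ that vanishes at the even integers in $[-2p,2p]$. At every other even integer $|A(w)|\le|\tilde Q(w)|\le|w|^n$, because the nonzero roots of $\tilde Q$ pair up into factors $w^2-a^2\in[0,w^2]$. Lemma \ref{lem:sampling} now gives, for $|z|\ge4p$,
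\[
|R(z)|\le4\Big(\frac{|z|+2n}{|z|-2p}\Big)^n\le4\Big(1+\frac{6n}{|z|}\Big)^n\le4\exp\Big(\frac{54D^2}{|z|}\Big).
\]
Cauchy's estimate on the circle of radius $\rho=4p+54D^2/m$ yields
\[
|c_k|\le4\e^m\rho^k\qquad(k\ge0).
\]
The choice $m=1$ gives the stated bound on $c_k$.

Let $y=2\rho/|w|$, so that $|c_kw^{-k}|\le4\e^m2^{-k}y^k$. If $y\le1$, then $|w|>2p$, and the left side of \eqref{eq:expansion} is at most $\varepsilon_w+\sum_{k\ge m}|c_kw^{-k}|\le\varepsilon_w+4\e^my^m$. If $y>1$, it is at most $1+\sum_{k<m}|c_kw^{-k}|\le9\e^my^m$. In both cases \eqref{eq:expansion} follows.
\end{proof}

\section{Asymptotic expansion for the Gaussian ensembles}\label{sec:gauss}

Fix one of the two Gaussian families, and denote the random matrices by $G_1,\dots,G_d$. Let $\bm s=(s_1,\dots,s_d)$ be a free semicircular family in a $C^*$-probability space $(\mathcal A,\tau)$. In this section the $K_i$ are any fixed numbers with
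\[
K_i\ge(20d)^{q_i}\|P_i(\bm s)\| .
\]
We truncate to the event $\Omega$ defined by
\[
\kappa:=\frac1d\sum_{l=1}^d\|G_l\|,\qquad Z:=\frac{2+\kappa}{20},\qquad\Omega:=\{Z\le1\}.
\]
The following lemma is a variant of the a priori bounds of \cite[Lemma 4.3]{CGV}, and rests on the same ideas. The single variable $Z$ controls all $r$ traces.

\begin{lemma}[Truncation]\label{lem:truncation}
On $\Omega$ we have $\|X_i^N\|\le K_i$ for all $i$. If $p=p(\bm j)\le N$, then
\[
\E_w\big[|Y_{\bm j}|1_{\Omega^c}\big]\le3^{-p}\e^{-N}.
\]
In particular, taking $\bm j=\bm0$, the probability of $\Omega^c$ is at most $\e^{-N}$.
\end{lemma}

\begin{proof}
Let $S_0=1$, $S_1=x$ and $S_{k+1}=xS_k-S_{k-1}$. These are the orthonormal polynomials of the semicircle law, and $|S_k(x)|\le(1+|x|)^k$ by induction. For a word $v=x_{l_1}^{k_1}\cdots x_{l_t}^{k_t}$ with distinct consecutive indices, put $S_v=S_{k_1}(x_{l_1})\cdots S_{k_t}(x_{l_t})$. As $S_v$ is $v$ plus terms of lower degree, we can write $P_i=\sum_{|v|\le q_i}b_vS_v$. By freeness the $S_v(\bm s)$ are orthonormal in $L^2(\tau)$, so $|b_v|\le\|P_i(\bm s)\|$. Hence
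\[
\|X_i^N\|\le\|P_i(\bm s)\|\sum_{k=0}^{q_i}\Big(\sum_{l=1}^d(1+\|G_l\|)\Big)^k
\le\|P_i(\bm s)\|\big(d(2+\kappa)\big)^{q_i}\le K_iZ^{q_i}.
\]
This proves the first claim.

Next we use the standard net argument. The matrix $G_l$ acts on a space of real dimension at most $4N$. The unit sphere of this space has a $\frac14$-net of at most $9^{4N}$ points $\xi$, and $\|G_l\|\le2\max_\xi|\langle\xi,G_l\xi\rangle|$. Each $\langle\xi,G_l\xi\rangle=\Tr(G_l\xi\xi^*)$ is a centered Gaussian variable of variance at most $2/N$. By convexity,
\[
\E_w\,\e^{N\kappa}\le\E_w\,\e^{N\|G_1\|}\le9^{4N}\cdot2\e^{4N}\le\e^{15N}.
\]

Finally, $|T_j(x)|\le(2y)^j$ when $|x|\le y$ and $y\ge1$. On $\Omega^c$ we therefore have $|Y_{\bm j}|\le(2Z)^p$, and also $3Z\le20Z-17=\kappa-15$. Since $p\le N$, on $\Omega^c$ we get
\[
3^p\e^N|Y_{\bm j}|\le(6\e Z)^N\le\e^{3NZ}\le\e^{N\kappa-15N}.
\]
The right side has expectation at most $1$.
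\end{proof}

We recall the genus expansion; see \cite{Zvo97} for the GUE and \cite{BP09} for the GOE and GSE. If $v_1,\dots,v_\ell$ are nonempty words of total length $k$, then for all $w\in\Lambda$
\begin{equation}\label{eq:wick}
\E_w\prod_{i=1}^\ell\tr v_i(G_1,\dots,G_d)=\sum_\Gamma w^{\chi(\Gamma)-2\ell}.
\end{equation}
Here one takes $\ell$ polygons whose sides spell the words, and $\Gamma$ runs over the ways of gluing in pairs sides that carry the same letter. For the GUE the gluings must be compatible with the orientations of the polygons. For the GOE/GSE family each pair may be glued in either direction. The integer $\chi(\Gamma)$ is the Euler characteristic of the resulting closed surface.

This surface has $\ell$ faces, $k/2$ edges and at most $\ell$ components, so the exponents in \eqref{eq:wick} lie in $[-2k,0]$. For the GUE the surface is orientable, so the exponents are even. By multilinearity,
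\begin{equation}\label{eq:genus}
\E_wY_{\bm j}=R_{\bm j}(w)\quad(w\in\Lambda),\qquad R_{\bm j}(z)=\sum_{k=0}^{2p(\bm j)}c_k(\bm j)z^{-k}.
\end{equation}
The $c_k(\bm j)$ are real because $Y_{\bm j}$ is real, and for the GUE they vanish for odd $k$. We set $c_k(\bm j)=0$ for $k>2p(\bm j)$.

\begin{theorem}[Smooth expansion for the GUE, GOE and GSE]\label{thm:gauss}
For every $k\ge0$, the series $\nu_k(\bm h):=\sum_{\bm j}a_{\bm j}c_k(\bm j)$ converges absolutely and defines an $r$-linear functional on $C^{2k+1}(\R)^r$. For all $w\in\Lambda$, all $1\le m\le N$ and all bounded $h_1,\dots,h_r\in C^{2m+1}(\R)$,
\begin{equation}\label{eq:gauss}
\Big|\E_w\prod_{i=1}^r\tr h_i(X_i^N)-\sum_{k=0}^{m-1}\frac{\nu_k(\bm h)}{w^k}\Big|
\le\frac{2^r(Cq)^{2m}}{m!\,N^m}\|\bm h\|_{2m}+2\e^{-N}\prod_{i=1}^r\big(\|h_i\|_\infty+|a_{i,0}|\big).
\end{equation}
For polynomial test functions, the $\nu_k(\bm h)$ are the coefficients of the genus expansion. For the GUE, $\nu_k=0$ for all odd $k$.
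\end{theorem}

\begin{proof}
Fix $\bm j$, and write $p=p(\bm j)$ and $E_w=\E_w[Y_{\bm j}1_\Omega]$. We claim that $|c_k(\bm j)|\le C^{k+1}p^{2k}$ and that, for $1\le m\le N$,
\begin{equation}\label{eq:onemode}
\Big|E_w-\sum_{k=0}^{m-1}\frac{c_k(\bm j)}{w^k}\Big|\le\frac{(Cp)^{2m}}{m!\,N^m}+3^{-p}\e^{-N}.
\end{equation}
If $m>2p$, then the sum equals $\E_wY_{\bm j}$ by \eqref{eq:genus}, and $p\le N$, so \eqref{eq:onemode} follows from Lemma \ref{lem:truncation}. This covers $p=0$, where $R_{\bm j}=1$ and the coefficient bound is trivial. For $p\ge1$, Lemma \ref{lem:truncation} shows that Proposition \ref{prop:expansion} applies with
\[
R=R_{\bm j},\qquad Q=z^{2p},\qquad D=2p,\qquad\varepsilon_w=3^{-p}\e^{-N},
\]
because $|w|>2p$ implies $N>p$. This gives the coefficient bound. It also gives \eqref{eq:onemode} for $m\le2p$, since then $p+D^2/m\le6p^2/m$, while $m^m\ge m!$ and $|w|\ge N$. The claim is proved.

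The coefficient bound and Lemma \ref{lem:fourier} show that the series for $\nu_k$ converges absolutely. The last two assertions of the theorem follow from \eqref{eq:genus}.

Now multiply \eqref{eq:onemode} by $|a_{\bm j}|$ and sum over $\bm j$. By \eqref{eq:series}, this bounds the left side of \eqref{eq:gauss} with the expectation restricted to $\Omega$. The first terms sum to at most the first term of \eqref{eq:gauss}, by Lemma \ref{lem:fourier}. For the second terms, $|a_{i,j}|\le2\|h_i\|_\infty$ and $q_i\ge1$ give
\[
\sum_{\bm j}|a_{\bm j}|3^{-p(\bm j)}\le\prod_{i=1}^r\sum_{j\ge0}|a_{i,j}|3^{-j}\le\prod_{i=1}^r\big(|a_{i,0}|+\|h_i\|_\infty\big).
\]
The event $\Omega^c$ contributes at most $\e^{-N}\prod_i\|h_i\|_\infty$ to the expectation, and \eqref{eq:gauss} follows.
\end{proof}

\begin{remark}\label{rem:gauss}
Theorems 3.5 and 3.7 of \cite{CN26} take $K_i=(Cd)^{q_i}\|P_i(\bm s)\|$ and $m\le N/2$. They bound the left side of \eqref{eq:gauss} by
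\[
\frac{C^{2m+r}q^{2m}}{m!\,N^m}\|F\|_{C^{2m}}+Cdr\,\e^{-cN}\Big(\prod_i\|h_i\|_\infty+\|F\|_{C^0}\Big),
\]
and the proof there reduces to centered $\bm h$. By \eqref{eq:compare}, Theorem \ref{thm:gauss} implies this bound, with $c=1$, for all centered $\bm h$, and for all $\bm h$ when $r=1$. It also contains the statement on finite regularity in \cite[Remark 3.6]{CN26}.

For general $\bm h$ the constant terms must enter the bound, as they do in $\|\bm h\|_{2m}$. Indeed, take the GUE with $r=2$, $P_1=P_2=x_1$ and $h_2=1$, and let $h_1$ be smooth, bounded and equal to $x^4$ on $[-K_1,K_1]$. Then $F=0$, so the displayed bound is exponentially small for $m=1$. The expectation, however, is $2+N^{-2}+O(\e^{-N})$.
\end{remark}

\section{Asymptotic expansion for Haar-distributed matrices}\label{sec:haar}

Fix one of the two Haar families, and denote the random matrices by $U_1,\dots,U_d$. In this section the $K_i$ are any fixed positive numbers with $K_i\ge\|P_i\|_{C^*(F_d)}$, the supremum of the norm of $P_i$ over all $d$-tuples of unitaries. Then \eqref{eq:series} always holds, and it only remains to locate the poles of $\E_wY_{\bm j}$.

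We recall the exact formulas that we need. Let $v_1,\dots,v_\ell$ be nonempty reduced words in the $U_l$ and their inverses, of total length $k$. For the box in row $a$ and column $b$ of a Young diagram, put $\gamma(a,b)=b-a$ in the unitary case and $\gamma(a,b)=2b-a-1$ in the orthogonal case.

\smallskip\noindent
\emph{Weingarten formula} (\cite{CS06,CM09}; see \cite[Theorems 2.1 and 2.2]{Mat13}). For $\Un(N)$ and $\Ort(N)$, moments of odd order of the entries and their conjugates vanish. For $N\ge n$, a moment of order $2n$ is a sum of products of Kronecker symbols in the indices, multiplied by Weingarten functions. These are linear combinations, with coefficients independent of $N$, of the functions $\prod_{(a,b)\in\lambda}(N+\gamma(a,b))^{-1}$, where $\lambda$ is a diagram with $n$ boxes. When traces are expanded in entries, summing the Kronecker symbols produces nonnegative powers of $N$. So for $N\ge k$ we have $\E\prod_i\tr v_i=R(N)$, where $R(z)$ is a linear combination of the functions
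\begin{equation}\label{eq:weingarten}
z^{t-\ell}\prod_{l=1}^d\ \prod_{(a,b)\in\lambda_l}\frac1{z+\gamma(a,b)},
\qquad t\in\Z_{\ge0},\quad\sum_{l=1}^d2|\lambda_l|=k .
\end{equation}

\noindent
\emph{Duality.} For $\Un(N)$, the function $R$ is even \cite[Remark 1.9]{MP19}. If $R$ is the function for $\Ort(N)$, then the same expectation over $\Syp(N)$ equals $R(-2N)$ for large $N$ \cite[Theorem 1.2]{MP24}. The equality then holds for all $N\ge k$, because the symplectic Weingarten formula \cite[Theorem 2.4]{Mat13} makes the expectation a rational function of $N$ in that range.

\smallskip
The following count of poles is essentially that of \cite[Lemma 7.1]{CGV} and \cite[Lemma 4.3]{CN26}. We prove it for both families at once.

\begin{lemma}[Common denominator]\label{lem:rational}
Let $p=p(\bm j)\ge1$ and
\[
Q(z):=z^{2p}\prod_{g=1}^p(z^2-g^2)^{\lfloor p/g\rfloor}.
\]
There is a real rational function $R_{\bm j}$ such that $QR_{\bm j}$ is a polynomial and $\E_wY_{\bm j}=R_{\bm j}(w)$ for all $w\in\Lambda$ with $|w|>2p$. In the unitary case $R_{\bm j}$ is even.
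\end{lemma}

\begin{proof}
The variable $Y_{\bm j}$ is a linear combination of products $\prod_{i\le\ell}\tr v_i$ with $0\le\ell\le k\le p$, and $|w|>2p$ implies $N>p$. The formulas above therefore provide $R_{\bm j}$, and it is real because $Y_{\bm j}$ is real. It remains to bound the orders of the poles in \eqref{eq:weingarten}.

The order at $0$ is at most $\ell+k/2\le2p$. Let $g\ne0$ be an integer. The boxes of a diagram $\lambda$ with $\gamma(a,b)=g$ lie in distinct rows and in distinct columns. If $g>0$, each lies in a row of length at least $b\ge g/2$. If $g<0$, each lies in a column of length at least $a\ge|g|$. So there are at most $2|\lambda|/|g|$ such boxes. Summing over $\lambda_1,\dots,\lambda_d$, the order of the pole at $-g$ is at most $\lfloor p/|g|\rfloor$.
\end{proof}

Put $R_{\bm0}=1$. Each $R_{\bm j}$ is bounded at large integers, so we may write $R_{\bm j}(z)=\sum_{k\ge0}c_k(\bm j)z^{-k}$ near infinity.

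\begin{theorem}[Smooth expansion for $\Un(N)$, $\Ort(N)$ and $\Syp(N)$]\label{thm:haar}
For every $k\ge0$, the series $\mu_k(\bm h):=\sum_{\bm j}a_{\bm j}c_k(\bm j)$ converges absolutely and defines an $r$-linear functional on $C^{2k+2}(\R)^r$. Let $m\in\N$, $u\in(0,1)$ and $t=\lceil2(1+u)m\rceil$. For all $w\in\Lambda$ and all $h_1,\dots,h_r\in C^{t+1}(\R)$,
\begin{equation}\label{eq:haar}
\Big|\E_w\prod_{i=1}^r\tr h_i(X_i^N)-\sum_{k=0}^{m-1}\frac{\mu_k(\bm h)}{w^k}\Big|
\le\frac{2^rC^m}{N^m}\Big(q^m\|\bm h\|_m+\frac{q^t}{m!\,u^{2m}}\|\bm h\|_t\Big).
\end{equation}
In the unitary case, $\mu_k=0$ for all odd $k$.
\end{theorem}

\begin{proof}
Let $p=p(\bm j)\ge1$. By Lemma \ref{lem:rational}, Proposition \ref{prop:expansion} applies with $E_w=\E_wY_{\bm j}$, $\varepsilon_w=0$ and
\[
2p\le D=\deg Q\le4p(1+\log p)\le4p^{1+u}/u .
\]
For fixed $k$ it gives $|c_k(\bm j)|\le C^{k+1}D^{2k}=O(p^{2k+1})$, so the series for $\mu_k$ converges absolutely by Lemma \ref{lem:fourier}. Since $m^m\ge m!$ and $|w|\ge N$, it also gives
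\[
\Big|\E_wY_{\bm j}-\sum_{k=0}^{m-1}\frac{c_k(\bm j)}{w^k}\Big|\le\frac{C^m}{N^m}\Big(p^m+\frac{p^t}{m!\,u^{2m}}\Big).
\]
For $\bm j=\bm0$ the left side is zero. Multiplying by $|a_{\bm j}|$ and summing, we obtain \eqref{eq:haar} from \eqref{eq:series} and Lemma \ref{lem:fourier}. In the unitary case every $R_{\bm j}$ is even, so the odd $\mu_k$ vanish.
\end{proof}

\begin{remark}\label{rem:haar}
With $m'=(1+u)m$, Theorems 4.4 and 4.6 of \cite{CN26} bound the left side of \eqref{eq:haar} by
\[
\frac{C^{m+r}}{N^m}\Big(\frac{q^{\lceil m'\rceil}}{u^m}\|F\|_{C^{\lceil m'\rceil}}+\frac{q^{\lceil2m'\rceil}}{m!\,u^{2m}}\|F\|_{C^{\lceil2m'\rceil}}\Big).
\]
By \eqref{eq:compare}, Theorem \ref{thm:haar} implies this bound for all centered $\bm h$, and for all $\bm h$ when $r=1$. The choice $u=\frac1{2m}$ gives the expansion for $C^{2m+2}$ functions, as in \cite[Remark 4.5]{CN26}.

Again the constant terms cannot be dropped in general. Take $\Un(N)$ with $r=2$, $h_1(x)=x$, $h_2=1$ and $X_1^N=V+V^*$, where $V=U_1U_2U_1^*U_2^*$. Then $F=0$, while the expectation equals $2N^{-2}$.
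\end{remark}

\end{document}
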